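\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dVol}{dVol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ob}{\bar{\Omega}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Isolated singularities and the MTW condition]{Isolated singularities in optimal transport and the Ma--Trudinger--Wang condition}
\author{Claude}
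\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose the target of an optimal transport problem has no holes. Under the weak Ma--Trudinger--Wang condition we show that the singular set has length at least $r$ in every interior ball of radius $r$ about a singular point, which is sharp. Conversely, every cost violating the condition admits an isolated singularity, with smooth densities if the cost is smooth. For real analytic data in two dimensions, isolated singularities are impossible whether or not the condition holds.
\end{abstract}
\maketitle

\section{Main results}\label{sec:main}

Let $\mu$ and $\nu$ be probability measures on domains $\Omega$ and $\Ob$, and let $c:\Omega\times\Ob\to\R$ be a cost function. An \emph{optimal map} is a minimizer of
\[
\int_\Omega c(x,T(x))\,\mu(dx)
\]
among maps with $T_\#\mu=\nu$. Under standard assumptions it is determined by the differential of a potential $u$, the Brenier solution, and it jumps at the points where $u$ is not differentiable. We call these points \emph{singular}.

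For densities bounded above and below, singular points are excluded by two hypotheses: $c$-convexity of the support of $\nu$, and the condition \eqref{MTW} on the cost \cite{Caf92,MTW05,TW09,FKM13,GK15}. Neither can be dropped \cite{Caf92,MTW05,Loe09}. Kim and Kitagawa \cite{KK16} kept \eqref{MTW} and replaced convexity by a topological assumption. They proved that an interior point $x_0$ is not an isolated singular point unless $\spt\nu$ has a hole that is $c$-convex with respect to $x_0$. This leaves two questions. How large must the singular set be? And is \eqref{MTW} needed for so weak a conclusion? We answer both.

The following setting is fixed for the whole paper; definitions are in Section~\ref{sec:prelim}. The sets $\Omega$ and $\Ob$ are relatively compact open domains in Riemannian manifolds of dimension $n\ge2$. The cost satisfies \eqref{A0}, \eqref{Twist} and \eqref{Nondeg}, and the domains are $c$-convex with respect to each other. Probability measures $\mu=f\dVol$ and $\nu=g\dVol$ form an \emph{admissible pair} if $\mu(\Omega)=1$, $\spt\nu\subset\Ob$, and for some $\Lambda>0$
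\[
\Lambda^{-1}\le f,\ g\le\Lambda\quad\text{a.e. on the respective supports.}
\]
For a Brenier solution $u$ of an admissible pair we write
\[
X:=\Omega\cap(\spt\mu)^{\inn},\qquad \Sigma:=\{x\in X\mid u\text{ is not differentiable at }x\}.
\]
A \emph{hole} in $\spt\nu$ is a connected component of $\Ob\setminus\spt\nu$ whose closure lies in $\Ob$. Such a set is also a hole in the sense of \cite{KK16}.

Our first result says that without holes, differentiability on the boundary of a region forces differentiability inside it.

\begin{thm}\label{thm:length}
Assume \eqref{MTW}, and that $\spt\nu$ has no holes.
\begin{enumerate}[(i)]
\item If $U$ is open, $U^{\cl}\subset X$ and $\Sigma\cap U^\partial=\emptyset$, then $\Sigma\cap U=\emptyset$.
\item If $x_0\in\Sigma^{\cl}$ and $B_r(x_0)^{\cl}\subset X$, then
\begin{equation}\label{eq:length}
\HH^1(\Sigma\cap B_r(x_0))\ge r.
\end{equation}
\item Every connected component of $\Sigma^{\cl}\cap X$ has a limit point on $X^\partial$.
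\item If each point of $(\spt\nu)^\partial$ is the endpoint of a path that otherwise avoids $\spt\nu$, then (iii) also holds for the components of $\Sigma$.
\end{enumerate}
\end{thm}

Equality can occur in \eqref{eq:length} in every dimension, and (iv) is false without its additional hypothesis (Examples~\ref{ex:ray} and \ref{ex:comb}).

The next result makes no assumption on the target. Call a compact convex set $F\subset[\Ob]_x$ a \emph{gap at $x$} if its relative boundary is contained in $[\spt\nu]_x$ but $F$ is not.

\begin{thm}\label{thm:dim}
Assume \eqref{MTW}. Let $U\subset X$ be open, $x_0\in\Sigma\cap U$ and $1\le k\le n-1$. Then at least one of the following holds:
\begin{enumerate}[(a)]
\item $\HH^{n-k}(\Sigma\cap U)>0$;
\item $x_0$ lies on a nontrivial $c$-segment in $\Sigma$ along which $u$ is $c$-affine;
\item for some $x\in\Sigma\cap U$, a face of $\partial u(x)$ of dimension larger than $k$ is a gap at $x$.
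\end{enumerate}
In particular, $\HH^1(\Sigma\cap U)>0$ unless $\spt\nu$ has a hole that is $c$-convex with respect to some point of $\Sigma\cap U$.
\end{thm}

The theorem of \cite{KK16} is the case $\Sigma\cap U=\{x_0\}$ of the last sentence. The exponent $n-k$ is optimal for every $k$ (Example~\ref{ex:dim}).

One would like to remove \eqref{MTW}, at least for isolated singularities. This is impossible for every cost that violates it.

\begin{thm}\label{thm:converse}
Suppose that \eqref{MTW} fails at $(x_0,y_0)\in\Omega\times\Ob$. Then there are an admissible pair, supported arbitrarily close to $x_0$ and $y_0$, and a Brenier solution $u$ such that $[\spt\nu]_{x_0}$ is a solid ellipsoid and
\[
\Sigma=\{x_0\}.
\]
If $c$ is $C^\infty$, then $f$ and $g$ can be taken $C^\infty$ up to the boundaries of their supports, and $u\in C^\infty(X\setminus\{x_0\})$.
\end{thm}

Theorems~\ref{thm:length} and \ref{thm:converse} together characterize the condition.

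\begin{cor}
The following are equivalent:
\begin{enumerate}[(1)]
\item $c$ satisfies \eqref{MTW};
\item $\Sigma$ has no isolated points, for every admissible pair whose target has no holes;
\item \eqref{eq:length} holds for every admissible pair whose target has no holes.
\end{enumerate}
\end{cor}

In two dimensions, $C^\infty$ cannot be replaced by real analytic in Theorem~\ref{thm:converse}.

\begin{thm}\label{thm:analytic}
Let $n=2$, and let the manifolds, their metrics and $c$ be real analytic. Suppose that $f$ is analytic on $X$ and that $g|_{\spt\nu}$ extends analytically to a neighborhood of $\spt\nu$. Then the last sentence of Theorem~\ref{thm:dim} holds without \eqref{MTW}.
\end{thm}

We do not know whether this remains true for $n\ge3$.

\begin{rmk}
For the quadratic cost in the plane, the structure and propagation of singularities are studied in \cite{Yu07,CY09,Fig10}, and our first two theorems overlap with those works in that case. Targets with separated components are treated in \cite{KM19}. For the quadratic cost in any dimension, McCann and Rakshit \cite{MR26} identify the closure of the singular set, up to an $\HH^{n-1}$-null set, with the support of the excess Monge--Amp\`ere mass. Chen, Li, Li, Liu and Wu \cite{CLLLW26} bound its dimension from above by $n-1$ for smooth data. Our bounds are from below and allow general costs. They use the same two ingredients as \cite{KK16}, a propagation argument of Albano and Cannarsa \cite{AC99} and Caffarelli's localization \cite{Caf90,FK10,FKM13,GK15}, together with a connectedness argument for contact sets.

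Loeper \cite{Loe09} proved that a cost violating \eqref{MTW} admits a discontinuous optimal map. His argument is by approximation and does not describe the singular set. The construction for Theorem~\ref{thm:converse} is direct. It starts from the degenerate profile of the Heinz--Lewy example (see \cite{Sch90}) and makes the line of degeneracy terminate. It uses a partial Legendre transform as a generating function, as is done for the planar quadratic cost in \cite{RS26}. Theorem~\ref{thm:analytic} rests on the change of variables of Lewy and Minty, which was applied to general costs in \cite{MPW12}. Isolated singularities of analytic planar Monge--Amp\`ere equations are classified in a different setting in \cite{GJM15}.
\end{rmk}

We write $A^{\cl}$, $A^{\inn}$ and $A^\partial$ for closure, interior and boundary, $|A|$ for volume, and $\HH^k$ for Hausdorff measure. The bar in $\Ob$ does not denote a closure.

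\section{Definitions and preliminary facts}\label{sec:prelim}

Put $b:=-c$. The basic conditions on the cost are
\begin{gather}
c\in C^4(\Omega^{\cl}\times\Ob^{\cl}),\label{A0}\tag{A0}\\
D_xb(x,\cdot)\text{ and }D_yb(\cdot,y)\text{ are injective for }x\in\Omega,\ y\in\Ob,\label{Twist}\tag{Twist}\\
D_xD_yb\text{ is invertible on }\Omega\times\Ob.\label{Nondeg}\tag{Nondeg}
\end{gather}
Let $\exp^c_x$ be the inverse of $D_xb(x,\cdot)$. For $A\subset\Omega$ and $B\subset\Ob$ put $[A]_y:=D_yb(A,y)$ and $[B]_x:=D_xb(x,B)$. A set is \emph{$c$-convex} with respect to a point if the corresponding image is convex. A curve is a \emph{$c$-segment} if its image is an affinely parametrized segment.

With $\mathcal A(x,p):=D_x^2b(x,\exp^c_x(p))$, the weak Ma--Trudinger--Wang condition reads
\begin{equation}\label{MTW}\tag{MTW}
D^2_{p_kp_l}\mathcal A_{ij}(x,p)\,\xi^i\xi^j\eta_k\eta_l\ge0\quad\text{whenever }\eta\cdot\xi=0.
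\end{equation}
It is independent of coordinates, symmetric in $x$ and $y$, and unchanged when a function of $x$ alone or of $y$ alone is added to $b$ \cite{MTW05,Loe09}.

\begin{defin}
A function $b(\cdot,y)+\text{const}$ is \emph{$c$-affine with focus $y$}. A \emph{Brenier solution} is a function
\[
u(x)=\max_{y\in\spt\nu}\,(b(x,y)-v(y)),\qquad x\in\Omega^{\cl},
\]
with $v$ continuous, such that $T(x):=\exp_x^c(Du(x))$ pushes $\mu$ forward to $\nu$. For $y\in\Ob$, the \emph{contact set} $S_y$ is the set of minimum points of $u-b(\cdot,y)$ on $\Omega^{\cl}$. The \emph{$c$-subdifferential} is $\partial_cu(x):=\{y\in\Ob\mid x\in S_y\}$.
\end{defin}

A Brenier solution given only on $\spt\mu$, as in \cite{KK16}, extends to one of this form: take for $v$ its $c$-transform.

The function $u$ is locally semiconvex in $\Omega$. We write $\partial u(x)$ for its subdifferential, and $D^*u(x)$ for the set of limits of $Du(x_j)$ along points of differentiability $x_j\to x$. Then $\partial u(x)=\conv D^*u(x)$, and the one-sided derivative of $u$ at $x$ in a direction $\xi$ is $\max_{p\in\partial u(x)}p\cdot\xi$ \cite[Chapter 3]{CS04}. The sets $S_y$ are nonempty, compact and upper semicontinuous in $y$.

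The first lemma does not use \eqref{MTW}. Its last part is essentially \cite[Proposition 3.2]{KK16}.

\begin{lem}\label{lem:basic}
Let $x\in\Omega$.
\begin{enumerate}[(a)]
\item We have $D^*u(x)\subset[\partial_cu(x)\cap\spt\nu]_x$ and $[\partial_cu(x)]_x\subset\partial u(x)\subset[\Ob]_x$. If $N\subset\Omega$ is compact, so is $\partial_cu(N)$.
\item For a.e.\ $y$, the set $S_y\cap\Omega$ has at most one point. For Borel $A\subset\Omega$ we have $\nu(\partial_cu(A))=\mu(A)$.
\item If $\partial u(x)$ has nonempty interior and its boundary lies in $[\partial_cu(x)\cap\spt\nu]_x$, then $\exp^c_x(\partial u(x)^{\inn})$ is a hole, $c$-convex with respect to $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The inclusion $[\partial_cu(x)]_x\subset\partial u(x)$ is clear. Hence at a point of differentiability $\partial_cu$ is a single point, which lies in $\spt\nu$. Taking limits gives the first inclusion. Therefore $\partial u(x)\subset\conv[\spt\nu]_x\subset[\Ob]_x$. Finally, $\partial_cu(N)$ is a closed subset of the compact set $\bigcup_{x\in N}\exp^c_x(\conv[\spt\nu]_x)$.

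(b) The function $y\mapsto\max(b(\cdot,y)-u)$ is locally Lipschitz. Where it is differentiable, \eqref{Twist} leaves at most one point in $S_y\cap\Omega$. As $\nu$ is absolutely continuous, $T^{-1}(\partial_cu(A))$ and $A$ differ by a $\mu$-null set.

(c) For $x'\in\Omega\setminus\{x\}$ the function $b(x',\cdot)-b(x,\cdot)$ has no critical points. Its maximum over $\exp^c_x(\partial u(x))$ is thus attained on the boundary, where it is at most $u(x')-u(x)$. So $\exp^c_x(\partial u(x))\subset\partial_cu(x)$, which is $\nu$-null by (b). The connected open set $\exp^c_x(\partial u(x)^{\inn})$ therefore misses $\spt\nu$, while its boundary lies in $\spt\nu$.
\end{proof}

We use \eqref{MTW} through a known quantitative form of Loeper's maximum principle; compare \cite{Loe09,GK15}.

\begin{lem}\label{lem:loeper}
Assume \eqref{MTW}. Let $x(s)$, $0\le s\le1$, be a $c$-segment with respect to $y_0$, let $y\in\Ob$, and put $\psi(s):=b(x(s),y)-b(x(s),y_0)$. Then
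\begin{equation}\label{eq:mono}
\psi'(s_0)>0\quad\Longrightarrow\quad\psi'(s)\ge\psi'(s_0)/C_0\ \text{ for }s\ge s_0,
\end{equation}
with $C_0\ge1$ uniform for $x(0),x(1),y_0,y$ in compact sets. Consequently $\psi$ is quasiconvex, it attains its maximum at an interior point only if it is constant, and
\begin{equation}\label{eq:qq}
\psi'(0)\le C_0(\psi(1)-\psi(0))_+,\qquad \psi(1)-\psi(0)\le C_0\,\psi'(1)_+.
\end{equation}
The same holds with the roles of $x$ and $y$ exchanged.
\end{lem}

\begin{proof}
Subtract $b(\cdot,y_0)$ from $b$ and use $q=D_yb(x,y_0)$ as a coordinate. The segment then has constant velocity $\xi$. At a point of the segment let $a(p):=\mathcal A(q,p)(\xi,\xi)$. Since $b(q,y_0)=0$ and $D_yb(q,y_0)=q$, we have $a(0)=0$ and $Da(0)=0$.

Splitting $\eta$ into parts orthogonal and parallel to $\xi$, we get $D^2a(\eta,\eta)\ge-C|\xi||\eta||\eta\cdot\xi|$ from \eqref{MTW}. Taylor's formula gives $a(p)\ge-C|p\cdot\xi|$. For $p=D_qb(q,y)$ this says $\psi''\ge-C|\psi'|$, which implies \eqref{eq:mono}. The other assertions follow from \eqref{eq:mono} applied to the segment and to its reverse.
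\end{proof}

\begin{cor}\label{cor:loeper}
Assume \eqref{MTW} and let $x\in\Omega$.
\begin{enumerate}[(a)]
\item $[\partial_cu(x)]_x=\partial u(x)$.
\item If $m$ is $c$-affine with focus $y$, then $\{u<m\}\cap\Omega$ and $S_y\cap\Omega$ are $c$-convex with respect to $y$. The set $S_y$ is connected.
\item Let $y$ be an interior point of a $c$-segment with respect to $x$ whose endpoints $y_+\ne y_-$ lie in $\partial_cu(x)$. Then $S_y\cap\Omega\subset S_{y_+}\cap S_{y_-}$. In particular $S_y\cap X\subset\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
By quasiconvexity $[\partial_cu(x)]_x$ is convex, so (a) follows from Lemma~\ref{lem:basic}(a). In the coordinate $D_yb(\cdot,y)$, the function $u-m$ is a maximum of quasiconvex functions. If $m$ supports $u$, then $S_y$ is the decreasing intersection of the continua $(\{u<m+h\}\cap\Omega)^{\cl}$, $h>0$. This proves (b).

For (c), let $x'\in S_y\cap\Omega$. On the $c$-segment, $b(x',\cdot)-b(x,\cdot)\le u(x')-u(x)$, with equality at $y$. By Lemma~\ref{lem:loeper}, equality holds throughout.
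\end{proof}

\section{Proofs of Theorems~\ref{thm:length} and \ref{thm:dim}}\label{sec:positive}

We need three preliminary results. The first is a variant of the propagation theorems of Albano and Cannarsa \cite{AC99}, stated for faces rather than normal cones. It uses only semiconvexity.

\begin{lem}\label{lem:face}
Let $U\subset X$ be open, let $k\le n-1$, and suppose $\HH^{n-k}(\Sigma\cap U)=0$. Then for $x\in U$, every face of $\partial u(x)$ of dimension at most $k$ is contained in $D^*u(x)$. (A convex set counts as a face of itself.)
\end{lem}

\begin{proof}
Work in coordinates with $x=0$ and $u(0)=0$. Choose $\lambda$ so that $\tilde u:=u+\lambda|\cdot|^2/2$ is uniformly convex on a small closed ball about $0$. Let $\tilde u^*$ be the Legendre transform of its restriction to that ball. Then $\tilde u^*\in C^{1,1}(\R^n)$ is nonnegative, with zero set $K:=\partial u(0)$.

Suppose $p\in K\setminus D^*u(0)$ lies in the relative interior of a face $F$ of dimension $j\le k$. For $\zeta$ near $p$, the point $x'=D\tilde u^*(\zeta)$ is near $0$ and $\zeta-\lambda x'\in\partial u(x')$. Since $p\notin D^*u(0)$, there is $\eps>0$ with
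\[
D\tilde u^*(B_\eps(p))\subset\Sigma\cap U.
\]

Let $L$ be the affine space of dimension $n-j$ through $p$ orthogonal to $F$, and let $S:=L\cap B_\eps(p)^\partial$. As $p$ is an extreme point of $K\cap L$, there is an affine function $\ell$ on $L$ with $\ell(p)>0$ and $\ell<0$ on $K\cap S$. After multiplying $\ell$ by a small positive number, $\tilde u^*-\ell$ is positive on $S$ and negative at $p$.

The same is true for every affine $\ell'$ close to $\ell$, so $\tilde u^*|_L-\ell'$ has a critical point in $L\cap B_\eps(p)$. Hence the orthogonal projection of $\Sigma\cap U$ to $L$ has interior points. This gives $\HH^{n-j}(\Sigma\cap U)>0$, a contradiction.
\end{proof}

The next lemma combines the two Aleksandrov type estimates of \cite{FKM13,GK15} with the device of \cite{FK10,KK16} for nonconvex targets. We prove the local form that we need. Cotangent spaces carry their Riemannian inner products.

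\begin{lem}\label{lem:balance}
Assume \eqref{MTW}. Given compact sets $N\subset X$, $\bar N\subset\Ob$ and numbers $\kappa,\delta>0$, there are $r_0,\theta>0$ with the following property.

Let $m$ be $c$-affine with focus $y_0\in\bar N$. Suppose $Z:=\{u<m\}\cap\Omega$ is nonempty, $Z\subset N$ and $\diam Z\le r_0$. Let $x_1\in Z$ satisfy $(m-u)(x_1)\ge\frac12\sup_Z(m-u)$, and suppose $B_\delta(y_*)\subset\spt\nu$ for some $y_*\in\{y_0\}\cup\partial_cu(x_1)$. If $\xi$ is the difference of two points of $[Z]_{y_0}$, and $\omega$ is a unit vector with $\omega\cdot\xi\ge\kappa|\xi|$, then
\[
d(\omega):=\sup_{q\in[Z]_{y_0}}\omega\cdot(q-q_1)\ge\theta|\xi|,\qquad q_1:=D_yb(x_1,y_0).
\]
\end{lem}

\begin{proof}
Subtract $m$ from $u$ and from $b$, and use the coordinate $q=D_yb(x,y_0)$. Then $Z=\{u<0\}$ is convex and $b(\cdot,y_0)$ is constant. Put $h:=-\inf_Zu$. All foci below stay in a fixed compact subset of $\Ob$, so the constants are uniform.

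\emph{Step 1: $|Z|^2\le Ch^n$.} By John's lemma there is a centered ellipsoid $E$ with $q_c+E\subset Z^{\cl}\subset q_c+nE$. Let $\eps:=1/(C_0+1)$ and $e\in E$, and let $m'$ be a $c$-affine function supporting $u$ at $q_c+\eps e$. Then $\psi(s):=m'(q_c+se)$ satisfies $\psi(\eps)\ge-h$ and $\psi(1)\le0$. If $\psi(0)<-2h$, then $\psi'>h/\eps$ somewhere in $(0,\eps)$, and \eqref{eq:mono} gives $\psi(1)>0$. Thus $m'(q_c)\ge-2h$.

Since $m'\le0$ on $q_c+E$, \eqref{eq:qq} shows that $Dm'(q_c)\in2C_0hE^\circ$, where $E^\circ$ is the polar ellipsoid. By Lemma~\ref{lem:basic}(b),
\[
|E|\le C|\partial_cu(q_c+\eps E)|\le Ch^n|E^\circ|\le Ch^n/|E|.
\]

\emph{Step 2: a subset of $\partial_cu(Z)$.} Let
\[
P:=\{y\in\Ob\mid b(q,y)-b(q_1,y)+u(q_1)\le0\text{ for all }q\in Z\}.
\]
This set contains $y_0$ and $\partial_cu(x_1)$, and it is $c$-convex with respect to $x_1$ by Lemma~\ref{lem:loeper}. For $y\in P$, the minimum of $u-b(\cdot,y)$ over $Z^{\cl}$ is attained in $Z$. So $P\subset\partial_cu(Z)$ by Corollary~\ref{cor:loeper}(a).

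Let $\omega'$ be any unit vector, and let $q'$ maximize $\omega'\cdot q$ over $Z^{\cl}$. Since $u(q')=0$ is not the minimum of $u$, we have $0\notin\partial u(q')$. We claim that $\lambda_1\omega'\in\partial u(q')$ for some $\lambda_1>0$. Otherwise, separating $\omega'$ from the closed cone generated by $\partial u(q')$ gives a direction in which $\omega'\cdot q$ increases and $u$ strictly decreases. This contradicts the choice of $q'$.

For $0\le\lambda\le\lambda_1$ let $m_\lambda$ be the $c$-affine function that vanishes at $q'$ and has gradient $\lambda\omega'$ there. By quasiconvexity, $m_\lambda\le\max(0,u)=0$ on $Z$. Choose $\lambda$ with $m_\lambda(q_1)=u(q_1)$. Then the focus of $m_\lambda$ lies in $P$. The second inequality of \eqref{eq:qq}, on the segment from $q_1$ to $q'$, gives $h/2\le C_0\lambda\,d(\omega')$. Also $|D^2m_\lambda|\le C\lambda$ on $Z$, because $b(\cdot,y_0)$ is constant. So $[P]_{x_1}$ contains a vector
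\begin{equation}\label{eq:vector}
Dm_\lambda(q_1)=\lambda(\omega'+O(r_0)),\qquad\lambda\ge\frac{h}{2C_0\,d(\omega')}.
\end{equation}

\emph{Step 3.} Assume $\xi\ne0$, and let $Z'$ be the projection of $Z$ to $\xi^\perp$. By convexity $|Z|\ge|\xi|\HH^{n-1}(Z')/n$. Put $\omega_1:=\omega$, and let $\omega_2,\dots,\omega_n$ be the axis directions of the John ellipsoid of $Z'$. Then
\[
|\det(\omega_1,\dots,\omega_n)|\ge\kappa,\qquad\prod_{i\ge2}d(\omega_i)\le C|Z|/|\xi|.
\]
If $r_0$ is small, the origin and the $n$ corresponding vectors \eqref{eq:vector} span a simplex in $[P]_{x_1}$ of volume at least $h^n|\xi|/(C\,d(\omega)|Z|)$. A homothety centered at the point representing $y_*$, with ratio depending only on the fixed data, moves this simplex into $[P\cap\spt\nu]_{x_1}$. Therefore
\[
\frac{h^n|\xi|}{d(\omega)|Z|}\le C\nu(\partial_cu(Z))=C\mu(Z)\le C|Z|.
\]
Step 1 now gives the claim.
\end{proof}

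For the quadratic cost, the following is contained in \cite{FK10}.

\begin{prop}\label{prop:regular}
Assume \eqref{MTW}. If $y_0\in(\spt\nu)^{\inn}$ and $S_{y_0}\subset X$, then $S_{y_0}$ is a single point, at which $u$ is differentiable.
\end{prop}

\begin{proof}
Let $m_0$ be the $c$-affine function with focus $y_0$ that supports $u$. Let $N\subset X$ be a compact neighborhood of $S_{y_0}$.

Suppose first that $S_{y_0}$ is not a point. Use normal coordinates at $y_0$ and write $q(x)=D_yb(x,y_0)$. Choose $x_1,x_2\in S_{y_0}$ maximizing $|q(x_1)-q(x_2)|$, and let $\omega$ be the direction of $q(x_1)-q(x_2)$. Put $\ell(x):=\omega\cdot(q(x)-q(x_1))$. Then $\ell\le0$ on $S_{y_0}$, and the cap $S_{y_0}\cap\{\ell\ge-\tau\}$ shrinks to $x_1$ as $\tau\to0$.

Take $r_0$ from Lemma~\ref{lem:balance}, for $\kappa=1/2$ and foci near $y_0$. Fix $0<\tau<-\ell(x_2)$ so that the cap has diameter less than $r_0$. With $y_\eps:=y_0+\eps\omega$, there are $c$-affine functions $m^\eps$ with focus $y_\eps$ such that, uniformly,
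\[
m^\eps=m_0+\eps(\ell+\tau)+O(\eps^2).
\]
As $\eps\to0$, the sets $Z_\eps:=\{u<m^\eps\}\cap\Omega$ accumulate only on the cap. Hence $\sup(m^\eps-u)$ and $(m^\eps-u)(x_1)$ both equal $\eps\tau+o(\eps)$. The point $x_3\in S_{y_0}$ with $q(x_3)=q(x_1)-\tau\omega/2$ lies in $Z_\eps$.

Apply Lemma~\ref{lem:balance} to $Z_\eps$, with $y_*=y_\eps$ and the chord from $x_3$ to $x_1$. Since $D_yb(\cdot,y_\eps)\to q$ uniformly, we have $\xi\to\tau\omega/2$ while $d(\omega)\to0$. This is a contradiction, so $S_{y_0}=\{x_0\}$.

Suppose now that $\partial u(x_0)$ is not a point. Let $p_0:=D_xb(x_0,y_0)$, let $p_1$ be a point of $\partial u(x_0)$ farthest from $p_0$, and put $a:=|p_1-p_0|^2$. For $\frac12\le t<1$ let $m_t$ support $u$ at $x_0$ with focus $y^t:=\exp^c_{x_0}((1-t)p_0+tp_1)$. By Corollary~\ref{cor:loeper}(b) and (c), $S_{y^t}=\{x_0\}$. So the sets $Z_h:=\{u<m_t+h\}$ shrink to $x_0$ as $h\to0$.

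Use the coordinate $q=D_yb(\cdot,y^t)$, translated so that $x_0$ is the origin. Let $e$ represent the tangent vector dual to $p_1-p_0$. At the origin, the derivatives of $u-m_t$ and of $m_0-m_t$ in the direction $e$ are $(1-t)a$ and $-ta$. Thus, for small $h$, the set $Z_h$ contains $0$ and $he/(2(1-t)a)$.

On the other hand, $Z_h$ lies in the convex set $\{m_0-m_t<h\}$. The boundary of this set meets the ray through $-e$ within distance $Ch$ of the origin. Its outer unit normal $\omega_h$ there satisfies $d(\omega_h)\le Ch$ and $-\omega_h\cdot e\ge\kappa|e|$ for small $h$, with $C$ and $\kappa$ independent of $t$. Lemma~\ref{lem:balance}, with $x_1=x_0$ and $y_*=y_0$, gives $1/(1-t)\le C'$ with $C'$ independent of $t$. This fails as $t\to1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:length}]
(i) The set $Y:=\partial_cu(U^{\cl})$ is a compact subset of $\Ob$. If $y\in Y$ and $S_y\cap X\subset\Sigma$, then the connected set $S_y$ meets $U^{\cl}$ and misses $U^\partial$, so it lies in $U$. By upper semicontinuity, so does $S_{y'}$ for $y'$ near $y$. Thus
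\begin{equation}\label{eq:open}
y\in Y,\quad S_y\cap X\subset\Sigma\qquad\Longrightarrow\qquad S_y\subset U,\quad y\in Y^{\inn}.
\end{equation}
By Lemma~\ref{lem:basic}(a), this applies to every $y\in Y\setminus\spt\nu$. So $Y\setminus\spt\nu$ is open and closed in $\Ob\setminus\spt\nu$, and is therefore a union of holes. We conclude that $Y\subset\spt\nu$.

Suppose $x_0\in\Sigma\cap U$, and let $y_0$ correspond to a non-extreme point of $\partial u(x_0)$. By Corollary~\ref{cor:loeper}(c) and \eqref{eq:open}, $S_{y_0}\subset U$ and $y_0\in(\spt\nu)^{\inn}$. This contradicts Proposition~\ref{prop:regular}.

(ii) By (i), $\Sigma$ meets $B_\rho(x_0)^\partial$ for every $0<\rho<r$. So the distance from $x_0$, which is $1$-Lipschitz, maps $\Sigma\cap B_r(x_0)$ onto a set containing $(0,r)$.

(iii) A component with no limit point on $X^\partial$ is compact. A compact component of a locally compact Hausdorff space has a compact open neighborhood. Apply this in $\Sigma^{\cl}\cap X$. A small tubular neighborhood $U$ of the resulting set violates (i).

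(iv) Let $x_0\in\Sigma$, take $y_0$ as in (i), and let $N\subset X$ be any compact neighborhood of $x_0$. It suffices to find a continuum $\mathcal C\ni x_0$ with $\mathcal C\cap X\subset\Sigma$ and $\mathcal C\not\subset N$. Indeed, the component of $x_0$ in $\mathcal C\cap N$ then meets $N^\partial$.

If $S_{y_0}\not\subset X$, take $\mathcal C=S_{y_0}$. Otherwise $y_0\notin(\spt\nu)^{\inn}$ by Proposition~\ref{prop:regular}, so there is a path starting at $y_0$ that afterwards avoids $\spt\nu$. Since there are no holes, it can be continued in $\Ob\setminus\spt\nu$ to a point outside the compact set $\partial_cu(N)$. Let $\mathcal C$ be the union of the sets $S_y$ along this path. It is a continuum, because the $S_y$ are continua depending upper semicontinuously on $y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dim}]
Assume that (a) and (c) fail. We claim that $\partial_cu(U)\subset\spt\nu$. If not, there are $x\in\Sigma\cap U$ and a face $F$ of $\partial u(x)$ not contained in $[\spt\nu]_x$. Take $F$ of least dimension. Its relative boundary is a union of smaller faces, so $F$ is a gap. By Lemmas~\ref{lem:face} and \ref{lem:basic}(a), $\dim F>k$. This is (c), and the claim follows.

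Let $y_0$ correspond to a non-extreme point of $\partial u(x_0)$. If $S_{y_0}=\{x_0\}$, upper semicontinuity gives $y_0\in\partial_cu(U)^{\inn}\subset(\spt\nu)^{\inn}$, contrary to Proposition~\ref{prop:regular}. Hence $S_{y_0}\neq\{x_0\}$, and (b) follows from Corollary~\ref{cor:loeper}(b) and (c).

Finally, let $\HH^1(\Sigma\cap U)=0$ and $k=n-1$. Then (a) and (b) fail, so some $\partial u(x)$ with $x\in\Sigma\cap U$ is an $n$-dimensional gap. Corollary~\ref{cor:loeper}(a) and Lemma~\ref{lem:basic}(c) give the hole.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

We construct a dual potential $v$ that is flat exactly along a short segment. The negative curvature of the cost supplies the convexity that $v$ lacks in the direction of the segment.

Choose coordinates with $x_0=0$. After subtracting functions of one variable from $b$ and using $D_xb(0,\cdot)$ as a coordinate on $\Ob$, we have $y_0=0$ and
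\[
b(0,y)=0,\qquad D_xb(0,y)=y.
\]
Hence $E:=-D_y^2b$ satisfies, as $(x,y)\to0$,
\begin{equation}\label{eq:E}
E(x,y)=O(|x|^2),\qquad E_{11}(x,y)=Q(x)+o(|x|^2),
\end{equation}
for a quadratic form $Q$. Since \eqref{MTW} fails, dual linear changes of $x$ and $y$ allow us to assume $Q(e_2)=3$. Write vectors as $p=(p_1,\sigma)$ with $\sigma=(s,w)\in\R\times\R^{n-2}$; the variable $w$ is absent if $n=2$. Fix $K$ so large that
\begin{equation}\label{eq:K}
Q(p)+K(p_1^2+|w|^2)\ge2|p|^2.
\end{equation}
Near the origin, the equation $D_yb(x,y)=p$ has a unique solution $x=\Xi(y,p)=p+O(|p|^2)$.

For a parameter $\delta\ge0$, define $\varphi$ by $\varphi(0)=\varphi'(0)=0$ and
\begin{equation}\label{eq:phi}
\varphi''(t)=e^{-1/(t^2-\delta^2)}\ \text{ if }|t|>\delta,\qquad\varphi''(t)=0\ \text{ if }|t|\le\delta.
\end{equation}
It is smooth in $(t,\delta)$ and vanishes to infinite order at $(0,0)$. Also $\varphi'$ is odd, convex on $[0,\infty)$, and $|\varphi'|\le|t|\varphi''$. With $z=(t,\sigma)$, consider
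\begin{equation}\label{eq:W}
W(z)=-\varphi(t)+\tfrac12(1-Kt^2)|w|^2+s^2R(z,\delta),
\end{equation}
where $R$ is smooth near $(0,0)$ and $R(0,0)=R_{tt}(0,0)=0$. Define
\[
y(z):=(t,W_\sigma),\qquad p(z):=(-W_t,\sigma),\qquad x(z):=\Xi(y(z),p(z)),
\]
and put $\rho^2:=\varphi''(t)+|\sigma|^2$. All asymptotic notation refers to $(z,\delta)\to0$, and $\asymp$ denotes comparability with uniform positive constants. From \eqref{eq:W},
\begin{equation}\label{eq:West}
\begin{gathered}
p_1=\varphi'+O(|\sigma|^2)=O(\rho^2),\qquad W_{t\sigma}=O(|\sigma|),\\
-W_{tt}=\varphi''+K|w|^2+o(s^2).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:jac}
One can choose $R$ so that $\det Dx\asymp\det Dy\asymp\rho^2$. If $c$ is $C^\infty$, one can also arrange that $\det Dx-\det Dy$ vanishes to infinite order on $\{s=0\}$.
\end{lem}

\begin{proof}
We have $\det Dy=\det W_{\sigma\sigma}$. Differentiating $D_yb(x,y)=p$ gives
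\[
\beta\det Dx=\det(Dp+E\,Dy),\qquad\beta:=\det D_xD_yb(x,y)=1+o(1).
\]
By \eqref{eq:E} and \eqref{eq:West}, in block form with respect to $(t,\sigma)$,
\[
Dp+E\,Dy=\begin{pmatrix}\varphi''+K|w|^2+Q(p)+o(\rho^2)&O(\rho)\\ O(\rho^2)&I+O(\rho^2)\end{pmatrix}.
\]
With \eqref{eq:K}, this gives $\det Dx\asymp\rho^2$ for every choice of $R$.

For the first assertion take $R=\varphi''(t)+|\sigma|^2$. Then $W_{ss}=2\varphi''+12s^2+2|w|^2$, $W_{sw}=4sw$ and $W_{ww}=I+o(1)$. Hence $\det Dy\asymp\rho^2$.

Now let $c$ be smooth, and regard
\begin{equation}\label{eq:pde}
\beta\det W_{\sigma\sigma}=\det(Dp+E\,Dy)
\end{equation}
as a second order equation for $W$, with Cauchy data
\[
W=-\varphi(t)+\tfrac12(1-Kt^2)|w|^2,\qquad W_s=0\qquad\text{on }\{s=0\}.
\]
Both sides of \eqref{eq:pde} are affine in $W_{ss}$. Near the origin its coefficient on the left is $\beta\det W_{ww}$, which is close to $1$. Its coefficient on the right is $O(|E|)$, which is close to $0$. So the equation expresses $W_{ss}$ as a smooth function of $z$, $DW$ and the other second derivatives.

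Differentiating in $s$ then determines every $\partial_s^jW|_{s=0}$ recursively, as a smooth function of $(t,w,\delta)$ on one fixed neighborhood of $0$. By Borel's lemma there is a function $W$, smooth in $(z,\delta)$, with these derivatives. It solves \eqref{eq:pde} to infinite order on $\{s=0\}$, and it has the form \eqref{eq:W} with $R$ smooth.

On $\{\sigma=0\}$ the equation gives $2R=W_{ss}=G(t,\varphi',\varphi'')$ for a smooth function $G$. When $\varphi'=\varphi''=0$ we have $p=0$, $E=0$ and $\det Dp=0$, so $G(t,0,0)=0$. Therefore $R(0,0)=R_{tt}(0,0)=0$, as required. Finally, $\det Dy=\det Dx+O(|s|^3)\asymp\rho^2$.
\end{proof}

Fix this $R$. Since $W_{ww}>0$, the matrix $W_{\sigma\sigma}$ is positive definite for $\sigma\ne0$. So $W(t,\cdot)$ is strictly convex, and $0\le W_{\sigma\sigma}\le2I$ near the origin. For small $r$ and $0\le\delta<r$ let
\[
\mathcal D:=\{|t|\le r,\ |\sigma|\le r\},\qquad\mathcal I:=\{|t|\le\delta,\ \sigma=0\}=\{z\in\mathcal D\mid p(z)=0\}.
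\]
The map $y$ is injective on $\mathcal D$. Define
\[
v(t,y'):=\max_{|\sigma|\le r}\,(\sigma\cdot y'-W(t,\sigma)).
\]
The maximizer is unique, so $v$ is $C^1$. For $z\in\mathcal D$ we have $v(y(z))=\sigma\cdot W_\sigma-W$ and $Dv(y(z))=p(z)$.

Without \eqref{MTW}, a local supporting function need not be a global one. We therefore check the supporting inequality directly.

\begin{lem}\label{lem:support}
If $r$ is small, then for $0\le\delta<r$ and $z\in\mathcal D$, the point $y(z)$ maximizes $b(x(z),\cdot)-v$ over $y(\mathcal D)$. It is the only maximizer if $z\notin\mathcal I$.
\end{lem}

\begin{proof}
Let $\tilde z=(\tilde t,\tilde\sigma)\in\mathcal D$ and $\tilde y=y(\tilde z)$, and write $x,y,p$ for the values at $z$. Put
\[
\tau:=\tilde t-t,\qquad\gamma:=W_\sigma(\tilde t,\sigma)-W_\sigma(\tilde t,\tilde\sigma).
\]
Then $v(\tilde y)-v(y)-b(x,\tilde y)+b(x,y)=\Delta_1+\Delta_2+\Delta_3$, where
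\begin{align*}
\Delta_1&=W(\tilde t,\sigma)-W(\tilde t,\tilde\sigma)-W_\sigma(\tilde t,\tilde\sigma)\cdot(\sigma-\tilde\sigma),\\
\Delta_2&=W(t,\sigma)+W_t(t,\sigma)\tau-W(\tilde t,\sigma),\\
\Delta_3&=\int_0^1(1-\lambda)\,E(x,y+\lambda(\tilde y-y))(\tilde y-y,\tilde y-y)\,d\lambda.
\end{align*}

The point $\sigma-\gamma/4$ has norm at most $2r$. Bound $W(\tilde t,\cdot)$ there from below by its tangent plane at $\tilde\sigma$, and from above by Taylor's formula at $\sigma$. This gives $\Delta_1\ge|\gamma|^2/8$.

Since $\varphi'$ is odd and convex on $[0,\infty)$, its difference quotient between $t$ and any other point of $[-r,r]$ is at least $|\varphi'(t)|/(2r)$. With \eqref{eq:West}, we obtain
\[
\Delta_2\ge\Big(\frac{|\varphi'(t)|}{4r}+\frac K2|w|^2-o(s^2)\Big)\tau^2.
\]

By \eqref{eq:West}, $\tilde y-y=\tau(e_1+o(1))-(0,\gamma)$. Using \eqref{eq:E} and $|p|^2|\tau||\gamma|\le|p|^3\tau^2+|p||\gamma|^2$, we get
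\[
\Delta_3\ge\big(\tfrac12Q(p)-o(|p|^2)\big)\tau^2-o(|\gamma|^2).
\]

Add the three bounds, and use \eqref{eq:K} and $p_1^2\le2\varphi'(t)^2+O(|\sigma|^4)$. For small $r$,
\[
\Delta_1+\Delta_2+\Delta_3\ge\tfrac19|\gamma|^2+\tfrac12|p|^2\tau^2.
\]
If $p\ne0$, the right side vanishes only for $\tilde z=z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:converse}]
Fix a small $r$. When $\delta=0$, injectivity of $y$ gives $|y|\ge2\eps$ on $\mathcal D^\partial$ for some $\eps>0$. Fix $0<\delta<\min(\eps,r)$ so small that $|y|>\eps$ on $\mathcal D^\partial$. Since $y(0)=0$, invariance of domain shows that $y(\mathcal D^{\inn})$ contains the ball $V:=\{|y|\le\eps\}$. The segment $y(\mathcal I)=[-\delta,\delta]e_1$ lies in $V^{\inn}$. Put
\[
\mathcal G:=y^{-1}(V),\qquad u(x):=\max_{y\in V}\,(b(x,y)-v(y)).
\]
Once the normalization of $b$ is undone, this formula defines $u$ on all of $\Omega^{\cl}$.

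For $z\in\mathcal G\setminus\mathcal I$, the only maximizer at $x(z)$ is $y(z)$. So $u$ is differentiable at $x(z)$ and $T(x(z))=y(z)$. In particular, $x$ is injective on $\mathcal G\setminus\mathcal I$.

On the other hand $x(\mathcal I)=\{0\}$, and every point of $y(\mathcal I)$ is a maximizer at $0$. So $0$ is singular. Any maximizer at $0$ minimizes $v$ over $y(\mathcal D)$ by Lemma~\ref{lem:support}. It is thus a critical point of $v$, and lies in $y(\mathcal I)$. Consequently, for $x$ near $0$ the maximizers $y$ lie in $V^{\inn}$ and satisfy $D_yb(x,y)=Dv(y)$. This shows that $x(\mathcal G)$ is a neighborhood of $0$.

Let $\mu$ be normalized Lebesgue measure on $x(\mathcal G)$, and let $\nu:=T_\#\mu$. Since $x$ is a local diffeomorphism off $\mathcal I$, we have $\spt\mu=x(\mathcal G)$. By the change of variables formula, $\nu$ is supported on $V$, and its density at $y(z)$ is a constant multiple of $\det Dx/\det Dy\asymp1$. So the pair is admissible and $\Sigma=\{0\}$.

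Let $c$ be smooth. Then $T=y\circ x^{-1}$ is smooth away from $0$, and it remains to consider
\[
\frac{\det Dx}{\det Dy}-1=\frac{\det Dx-\det Dy}{\det Dy}
\]
as a function of $y$. Where $s\neq0$, a derivative in $y$ is a combination of derivatives in $z$, with coefficients that are smooth functions divided by $\det Dy\ge s^2/C$. The numerator vanishes to infinite order on $\{s=0\}$. So every $y$-derivative of the quotient is $O(|s|^j)$ for all $j$. The set $\{s=0\}$ is mapped into the hyperplane $\{y_2=0\}$, and the quotient extends smoothly by zero across it. Hence $g$ is smooth.
\end{proof}

\section{Proof of Theorem~\ref{thm:analytic}}\label{sec:analytic}

We use two classical facts. First, in the plane, a $W^{2,2}$ solution of a uniformly elliptic equation $a^{ij}\psi_{ij}=h$, with bounded measurable $a^{ij}$ and $h$, satisfies an interior $C^{1,\alpha}$ estimate \cite{BN55}. Second, a $C^{2,\alpha}$ solution of an analytic elliptic equation is analytic \cite{Mor58}.

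\begin{proof}[\bf Proof of Theorem~\ref{thm:analytic}]
Suppose that $x_0\in\Sigma\cap U$, that $\HH^1(\Sigma\cap U)=0$, and that there is no hole as in the statement. By Lemma~\ref{lem:face}, $\partial u(x)^\partial\subset D^*u(x)$ for $x\in U$. By Lemma~\ref{lem:basic}, $\partial u(x)$ then has empty interior, and
\begin{equation}\label{eq:all}
\partial u(x)=[\partial_cu(x)\cap\spt\nu]_x\qquad\text{for all }x\in U.
\end{equation}
Thus $\partial u(x_0)$ is a segment. Let $p_0$ be one of its endpoints.

Take analytic coordinates with $x_0=0$, and define $\tilde u^*$ as in Lemma~\ref{lem:face}. Choose $\lambda$ so large that $B(x,p):=\lambda I+\mathcal A(x,p)$ is positive definite near $(0,p_0)$. We will show that $\tilde u^*$ is analytic near $p_0$. Its zero set is the segment $\partial u(0)$, which then cannot end at $p_0$. This will be the contradiction.

For $\zeta$ near $p_0$ define the Lipschitz maps
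\[
x(\zeta):=D\tilde u^*(\zeta),\qquad p(\zeta):=\zeta-\lambda x(\zeta),\qquad y(\zeta):=\exp^c_{x(\zeta)}(p(\zeta)).
\]
By \eqref{eq:all}, $y(\zeta)\in\partial_cu(x(\zeta))\cap\spt\nu$. Almost every value of $x$ and of $y$ is taken at most once, by a.e.\ differentiability of $u$ and Lemma~\ref{lem:basic}(b). For the same reasons $T^{-1}(y(A))$ and $x(A)$ differ by a $\mu$-null set when $A$ is compact, so $\mu(x(A))=\nu(y(A))$. Taking $f$ and $g$ to be densities in the coordinates, the area formula gives
\begin{equation}\label{eq:area}
f(x)\,|\det Dx|=g(y)\,|\det Dy|\qquad\text{a.e.}
\end{equation}

Put $H:=D^2\tilde u^*=Dx$. Differentiating $D_xb(x,y)=p$ gives $b_{xy}Dy=I-BH$. For any two pairs $(x,y)$ and $(x',y')$ in the graph of $\partial_cu$,
\[
b(x,y)+b(x',y')\ge b(x,y')+b(x',y).
\]
Letting the pairs approach each other yields $H(I-BH)\ge0$ a.e. Hence $\tilde H:=B^{1/2}HB^{1/2}$ satisfies $0\le\tilde H\le I$. Both $\det H$ and $\det(I-BH)$ are therefore nonnegative, and \eqref{eq:area} becomes
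\[
\Phi(H,x,p):=\Theta\det H-\det(I-BH)=0,\qquad\Theta:=|\det b_{xy}|\,f/g.
\]
Here $\Theta$ is a positive analytic function of $(x,p)$.

Since $n=2$,
\[
D_H\Phi=B^{1/2}\Big(I-\big(1-\tfrac{\Theta}{\det B}\big)\cof\tilde H\Big)B^{1/2},\qquad0\le\cof\tilde H\le I.
\]
So $D_H\Phi$ is uniformly positive definite for $(x,p)$ near $(0,p_0)$ and $H$ in a convex neighborhood of $\{0\le H\le B(0,p_0)^{-1}\}$. Near $p_0$, almost every value of $D^2\tilde u^*$ lies in this neighborhood.

The difference quotients of $\tilde u^*$ thus solve uniformly elliptic linear equations. Their right sides are uniformly bounded, because $x$ and $p$ are Lipschitz. By the first fact above, $\tilde u^*\in C^{2,\alpha}$ near $p_0$. By the second, it is analytic there.
\end{proof}

\section{Examples}\label{sec:examples}

Here $b(x,y)=x\cdot y$, and $\Omega$, $\Ob$ are large balls in $\R^n$. Two of the examples use the scheme of Section~\ref{sec:converse}. If $W(t,\sigma)$ is concave in $t$ and strictly convex in $\sigma$ on a cylinder $\mathcal D$, then
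\[
u(x_1,\sigma):=\max_t\,(tx_1+W(t,\sigma))
\]
is convex. Its gradient sends $(-W_t,\sigma)$ to $(t,W_\sigma)$. These two maps have Jacobians $-W_{tt}$ and $\det W_{\sigma\sigma}$. We take $\mu$ uniform on the image of the first map, and $\nu=(Du)_\#\mu$.

\begin{exa}[Equality in \eqref{eq:length}]\label{ex:ray}
Let $m=n-1$, $a(t)=t_+^4$, and
\[
W(t,\sigma)=-\frac{t^2}2+\int_0^{|\sigma|}(\varrho^m+a(t)^m)^{1/m}\,d\varrho,\qquad|t|,|\sigma|\le\eps.
\]
For $t>0$, the second $t$-derivative of the integrand is bounded by $a''+(m-1)(a')^2/a=O(t^2)$. So $-W_{tt}\asymp1$ for small $\eps$, while $\det W_{\sigma\sigma}=1$ for $\sigma\ne0$. The pair is admissible, and
\[
\spt\nu=\{(t,y')\mid|t|\le\eps,\ a(t)^m\le|y'|^m\le a(t)^m+\eps^m\}
\]
has connected complement. The singular set is the part of the ray $\{x_1>0,\ \sigma=0\}$ in $X$. Equality holds in \eqref{eq:length} at $x_0=0$.
\end{exa}

\begin{exa}[The exponent $n-k$]\label{ex:dim}
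On the product of the unit balls of $\R^k$ and $\R^{n-k}$ let
\[
u(x',x'')=\int_0^{|x'|}(1+\varrho^k)^{1/k}\,d\varrho+\tfrac12|x''|^2.
\]
Its gradient preserves volume, and the target is $\{1\le|y'|^k\le2,\ |y''|\le1\}$. Since $u$ is strictly convex, alternative (b) of Theorem~\ref{thm:dim} fails.

Any gap contains a point with $|y'|<1$. If the gap had dimension larger than $k$, its affine hull would contain a line through that point on which $y'$ is constant. This line would meet the relative boundary outside the target. So (c) fails as well. The singular set is $\{x'=0\}\cap X$, of dimension exactly $n-k$.
\end{exa}

\begin{exa}[A singular point on no singular arc]\label{ex:comb}
Let $n=2$. Take $\varphi$ as in \eqref{eq:phi}, with $\delta>0$ so small that $|\varphi''''|\le1/8$ on $[-4\delta,4\delta]$. Let
\[
a(s):=\sum_{j\ge1}2^{-j}(|s|-2^{-j})_+,
\]
so that $s^2/8\le a(s)\le2s^2$ for $|s|\le1$. Let $\eta$ be smooth, zero for $t\le-3\delta$, positive for $t>-3\delta$, and equal to $1-t^2$ for $|t|\le2\delta$. Put
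\[
W(t,s)=-\varphi(t)+\eta(t)a(s)+s^2(\varphi''(t)+s^2),\qquad|t|\le4\delta,\ |s|\le r.
\]
For small $r$ we have $-W_{tt}\asymp\varphi''+s^2$. Off the lines $s=\pm2^{-j}$ we also have $W_{ss}=2\varphi''+12s^2$.

The target consists of a segment of the axis and a sequence of curved strips. The strips are joined for $t\le-3\delta$. For $t>-3\delta$ they are separated by channels that open to the outside at $t=4\delta$. So the pair is admissible, and $\spt\nu$ is connected and has no holes.

The set $\Sigma$ consists of the origin and of segments in the lines $s=\pm2^{-j}$. Thus $\{0\}$ is a connected component of $\Sigma$, and the closure cannot be omitted in Theorem~\ref{thm:length}(iii).
\end{exa}

\end{document}
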